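\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\md}{\langle d\rangle}

\begin{document}

\title{Mean distance across the small-world threshold of spatial networks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $D$-dimensional lattice with random links of length distribution $q(l)\sim l^{-\alpha}$ turns from a small into a large world at $\alpha_c=D+1$. The growth of the mean distance is known below, at and above this threshold, but only with $\alpha$ held fixed. We prove one formula that describes the transition itself, uniformly in the system size $L$. The logarithm of the mean distance is the integral over length scales of the critical distance exponent, taken at the link density seen on each scale. This gives the crossover function in the window $|\alpha-\alpha_c|\sim1/\ln L$ and reveals essential singularities on both sides of $\alpha_c$. The formula also covers marginal length distributions that are not power laws.
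\end{abstract}
\maketitle

Networks that live in physical space, from integrated circuits to the Internet and the cortex, pay for each connection according to its length. Many of them are nevertheless {\it small worlds} (SW), in which a few links lead from any node to any other \cite{watts}. Petermann and De Los Rios \cite{pdlr} modeled such systems by a $D$-dimensional lattice of side $L$ with $p$ additional links per site, of length distribution $q(l)\sim l^{-\alpha}$. By counting the links that span the system, they argued that the mean distance obeys
\begin{equation}\label{ansatz}
\md=L^*\mathcal F_\alpha(L/L^*),\qquad L^*\sim p^{-1/(D+1-\alpha)}
\end{equation}
for $1<\alpha<D+1$, and that {\it large-world} (LW) behavior, $\md\sim L$, takes over at $\alpha_c=D+1$. Moukarzel and Argollo de Menezes \cite{mm} had found the same threshold by observing that the link density grows under coarse graining below $\alpha_c$ and decays above it.

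The three regimes have since been established in the framework of long-range percolation \cite{early}. Let $\epsilon=\alpha_c-\alpha$. For $1<\alpha<\alpha_c$, distances grow as $(\ln L)^\Delta$ \cite{biskup}, where
$$
\Delta=\frac{\ln2}{\ln[2D/(2D-\epsilon)]}.
$$
The amplitude is bounded and periodic in $\ln\ln L$ \cite{bl,bk}, and it has been computed in the limit of infinite link density \cite{bk}. For $\alpha>\alpha_c$ distances are linear \cite{berger}. At $\alpha_c$ they grow as $L^\theta$, with an exponent that depends on the link density \cite{ds,b1,b2}. All of these theorems keep $\alpha$ fixed. They do not say how one law turns into the next, or how the amplitudes behave as $\alpha\to\alpha_c$. For a related growth model, a crossover of this kind was analyzed heuristically in Ref.~\cite{hf}.

In this work we determine the mean distance throughout the transition. We show that the system behaves on each length scale like a critical system with the link density of that scale. The resulting formula holds for all $L$ at once. It contains the three known laws, and it gives the crossover between them and the singularities of both amplitudes.

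We take a hypercubic lattice of side $L$ with periodic boundary conditions, in any dimension $D\ge1$. Every pair of sites at Euclidean distance $l$ receives a link, independently, with probability $1-e^{-J(l)}$, where
$$
J(l)=\beta(l)\,l^{-2D}.
$$
This is the pairwise construction of Ref.~\cite{pdlr}. For large $l$ one has $\beta(l)\propto p\,q(l)\,l^{D+1}$, so the power law corresponds to
$$
\beta(l)=\beta_0\,l^{\epsilon},\qquad \beta_0\propto p .
$$
The mean distance $\md$ is averaged over pairs of sites and over realizations.

The critical exponent $\theta(b)$ is defined by a reference model on $\Z^D$. Write $\|\cdot\|$ for the maximum norm. Sites with $\|u-v\|=1$ are always joined. Other pairs are joined with probability $1-\exp(-b\iint|x-y|^{-2D}dx\,dy)$, the integrals running over the unit cubes at $u$ and $v$. For a cube $Q$, let $3Q$ be the concentric cube with three times the side. We use the following results of B\"aumler, valid for every $b>0$ and $\delta>0$, with constants that may depend on $D$, $b$ and $\delta$.

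(B1) The mean internal diameter of a cube of side $m$ is at most $Cm^{\theta(b)}$. The distance from $0$ to $u$ is at least $c\|u\|^{\theta(b)}$ with probability at least $1-\delta$ (Ref.~\cite{b1}, Theorem 1.1).

(B2) Let $Q$ have large side $m$, and remove the edges leading directly from $Q$ to the outside of $3Q$. With probability at least $1-\delta$, the distance between these two sets is at least $cm^{\theta(b)}$ (Ref.~\cite{b1}, Lemma 4.11).

(B3) The function $\theta$ is continuous and strictly decreasing, and $0<\theta(b)<1$ \cite{b1,b2}.

Set $\theta_\infty=2D\ln2$ and
\begin{equation}\label{F}
F(L)=\int_1^L\theta\bigl(\beta(l)\bigr)\frac{dl}{l}+c_\epsilon\ln\ln[e+\beta(L)],
\end{equation}
where $c_\epsilon=\Delta-\theta_\infty/\epsilon$ for $\epsilon>0$ and $c_\epsilon=0$ for $\epsilon<0$. The coefficient $c_\epsilon$ stays bounded as $\epsilon\to0$, so the last term matters only deep in the SW regime. Our main result is the following.

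{\it For every $B$ and $\eta>0$ there are $\epsilon_0>0$ and $C'$ such that, for all $0<|\epsilon|\le\epsilon_0$, $0<\beta_0\le B$ and $L\ge2$,}
\begin{equation}\label{main}
\bigl|\ln\md-F(L)\bigr|\le\eta\,\min\{\ln L,\,1/|\epsilon|\}+C'.
\end{equation}

The proof carries an upper and a lower bound from a length $n$ to a length $n'=mn$. We give it for any positive function $\beta$ with $\beta(1)\le B$ and
\begin{equation}\label{slow}
|\ln\beta(l)-\ln\beta(l')|\le\sigma|\ln l-\ln l'|,\qquad\sigma\le1/2 .
\end{equation}
The power law is the case $\sigma=|\epsilon|$. We work on $\Z^D$ except when bounding $\md$. The {\it span} of a link $xy$ is $\|x-y\|$. Constants $C,c$ depend only on $D$, and primed constants may depend on further parameters. By (\ref{slow}), $J$ is decreasing and
$$
J_n=\sum_{\|z\|>n}J(|z|)\le C\beta(n)\,n^{-D}.
$$
We cut $\Z^D$ into {\it blocks} of side $n$. In the {\it coarse graph}, two blocks are adjacent if they touch, even at a corner, or are joined by a link.

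We begin with the upper bound, which uses the submultiplicativity of Refs.~\cite{ds,b1}. Let $\Lambda(n)$ be $D$ plus the largest expected distance between two sites of a block, using only edges inside the block. In a cube of $m^D$ blocks, follow a coarse geodesic of length $\rho$. Its entry and exit points can be chosen independently of the interiors of the blocks, and each passage to the next block takes at most $D$ steps. Hence
\begin{equation}\label{sub}
\Lambda(mn)\le(1+\max\E\rho)\,\Lambda(n)\le m\Lambda(n),
\end{equation}
the maximum being over pairs of blocks. If $L/2<n\le L$, any two sites of the periodic lattice lie in a common cube of side $n$. Periodicity only makes the links in this cube more likely, so $\md\le\Lambda(n)$.

The lower bound is harder, because a geodesic selects the most favorable links on all scales. We control it through Laplace transforms. Let $d_n$ be the distance when only lattice edges and links of span at most $n$ are allowed. Cut $\Z^D$ into {\it cells} $Q_u$, $u\in\Z^D$, of side $10n$, each a union of blocks, with $0\in Q_0$. For $\mu>0$ put
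\begin{align*}
G_n^\mu(y)&=\E\,e^{-\mu d_n(0,y)},\\
\chi_n^\mu&=\sum_y e^{\|y\|/10n}\,G_n^\mu(y),\\
h_n^\mu&=\E\,e^{-\mu d_n(Q_0,\,\Z^D\setminus3Q_0)} .
\end{align*}
We say that $H(n,\mu)$ holds if
\begin{equation}\label{H}
\chi_n^\mu\le\frac{a\,n^D}{M(\beta(n))},\qquad h_n^\mu\le5^{-D}e^{-4}.
\end{equation}
Here $M(b)=(1+b)\ln^2(e+b)$, and $a=a(D)$ is so small that (\ref{H}) implies $e\chi_n^\mu J_n\le1/4$. For every large $n_0$ there is a $\mu_0$, depending only on $n_0$ and $D$, such that $H(n_0,\mu_0)$ holds. Indeed, $d_n(0,y)\ge\|y\|/n$ gives $\chi_n^\mu\to1$ and $h_n^\mu\to0$ as $\mu\to\infty$, while $\beta(n)\le Bn^{1/2}$.

These quantities bound the mean distance. If $L\ge100n$ and
\begin{equation}\label{extract}
e^{\mu T}\Bigl[h_n^\mu+J_n\sum_yG_n^\mu(y)\Bigr]\le\frac12,
\end{equation}
then $\md\ge T/4$. To see this, consider the $d_n$-ball of radius $T$ around the origin. It leaves $3Q_0$ with probability at most $e^{\mu T}h_n^\mu$. If it does not, it is the same on $\Z^D$ and on the periodic lattice. Its mean size is at most $e^{\mu T}\sum_yG_n^\mu(y)$, and each of its sites carries a longer link with probability at most $J_n$, independently of the ball. With probability at least $1/2$, all sites outside $3Q_0$ are therefore farther than $T$ from the origin, and they make up more than half of the lattice. In particular, $H(n,\mu)$ implies $\md\ge1/(4\mu)$.

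To propagate $H$ we use the first-passage form of the van den Berg--Kesten (BK) inequality \cite{vdbk}, which was applied to long-range distances in Ref.~\cite{trapman}. Suppose that several paths with no link in common must each join a prescribed pair of sets. Their least total length is then stochastically at least as large as when each path has its own independent copy of the network. Expectations of $e^{-\mu\times\text{length}}$ are thus bounded by products.

A first consequence is
\begin{equation}\label{decay}
\E\,e^{-\mu d_n(Q_0,Q_u)}\le(5^Dh_n^\mu)^{\lfloor\|u\|/2\rfloor}.
\end{equation}
Indeed, cut a geodesic at its first exit from $3Q_0$. It is then in one of fewer than $5^D$ cells $Q_v$ with $\|v\|=2$, and we repeat the construction from there. At least $\lfloor\|u\|/2\rfloor$ pieces are completed, and BK gives (\ref{decay}). Under $H(n,\mu)$ the right side is at most $e^{2-2\|u\|}$.

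Next we restore the {\it long} links, those of span greater than $n$. A self-avoiding path $\pi$ with $|\pi|$ edges consists of $k\ge0$ long links with displacements $z_1,\dots,z_k$, and $k+1$ possibly empty segments with displacements $y_0,\dots,y_k$. For a function $U\ge0$ define
\begin{align*}
V(\pi)&=\prod_{i=0}^ke^{\|y_i\|/10n}\prod_{i=1}^kU(z_i),\\
\hat J&=\sum_{\|z\|>n}J(|z|)\,U(z).
\end{align*}
If $H(n,\mu)$ holds and $\chi_n^\mu\hat J\le1/2$, then
\begin{align}
\sum_y\E\sup_{\pi:\,0\to y}V(\pi)e^{-\mu|\pi|}&\le2\chi_n^\mu,\label{chain1}\\
\E\sup_{\pi\text{ from }Q_0}V(\pi)e^{-\mu|\pi|}&\le C(1+n^D\hat J).\label{chain2}
\end{align}
For the proof, bound the supremum by a sum over $k$ and over the long links, and apply BK to the segments. In (\ref{chain1}) each segment contributes $\chi_n^\mu$ and each link $\hat J$, leaving a geometric series. In (\ref{chain2}) the first and last segments have a free end and are estimated by (\ref{decay}). The last one contributes at most $\sum_ue^{\|u\|+1}e^{2-2\|u\|}\le C$. For $k\ge1$ the first one contributes at most $(10n)^D$ times this sum, since the first long link may start at any site. The total is at most $C+Cn^D\hat J\sum_{k\ge1}(\chi_n^\mu\hat J)^{k-1}$.

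We now describe three kinds of steps $n\to n'=mn$, according to the value $b=\beta(n)$. We start with the {\it dense step}, for $b$ above a large constant depending only on $D$. For the upper bound take
\begin{equation}\label{mup}
m=\lfloor b^{1/(2D+\sigma)}/\ln^2b\rfloor .
\end{equation}
The sum of $J$ over the pairs of sites of two blocks in the cube is at least $n^{2D}J(\sqrt D\,mn)\ge cb\,m^{-2D-\sigma}\ge c\ln^3b$. Thus $\E\rho\le1+me^{-c\ln^3b}$, and (\ref{sub}) gives
\begin{equation}\label{denseup}
\Lambda(mn)\le(2+2/b)\,\Lambda(n).
\end{equation}
The same holds for smaller $m$. For the power law with $\epsilon>0$, the same computation allows $\sigma$ to be replaced by $-\epsilon$ in (\ref{mup}).

For the lower bound take
\begin{equation}\label{mlow}
m=\lceil b^{1/(2D-\sigma)}\ln^5b\rceil,\qquad t=\frac{D}{2D-\sigma},
\end{equation}
so that $1/2\le t\le2/3$ and $m\le b$. We claim that $H(n,\mu)$ implies $H(n',t\mu)$. Let $W=e^{(D-\sigma)\psi}$, where
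$$
\psi(y)=\max\Bigl\{\ln\Bigl(1+\frac{\|y\|}{n}\Bigr),\ \frac{\|y\|}{n'}\ln(1+m)\Bigr\}.
$$
The maximum is the first entry for $\|y\|\le n'$ and the second otherwise. The weight $W$ is submultiplicative, and $W(y)\le C_1e^{\|y\|/10n}$ with $C_1=C_1(D)$. Choose $U(z)=C_1W(z)$ for $\|z\|\le n'$ and $U(z)=0$ otherwise. If $\pi$ uses spans at most $n'$ and has displacement $y$, then $W(y)\le C_1V(\pi)$. By (\ref{slow}),
$$
\hat J\le Cb\,n^{-D}\sum_{n<\|z\|\le n'}\|z\|^{-D}\le Cb\,n^{-D}\ln b ,
$$
so that $\chi_n^\mu\hat J\le C/\ln b\le1/2$. Equation (\ref{chain1}) gives
\begin{equation}\label{WG}
\sum_yW(y)\,G_{n'}^\mu(y)\le Cn^D/(b\ln^2b).
\end{equation}
A new cell $Q'$ consists of $m^D$ old ones. A path from $Q'$ to the outside of $3Q'$ has $W(y)\ge m^{10(D-\sigma)}\ge b^{10/3}$. Hence (\ref{chain2}) gives
\begin{equation}\label{hdense}
h_{n'}^\mu\le Cm^D\,b\ln b\;b^{-10/3}\le1/b .
\end{equation}

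By Jensen's inequality, $h_{n'}^{t\mu}\le b^{-t}$ and $G_{n'}^{t\mu}\le(G_{n'}^\mu)^t$. Since $W^{t/(1-t)}=e^{D\psi}$ and $1/(1-t)\le3$, H\"older's inequality yields
$$
\chi_{n'}^{t\mu}\le\Bigl[\sum_yWG_{n'}^\mu\Bigr]^t\Bigl[\sum_ye^{3\|y\|/10n'-D\psi(y)}\Bigr]^{1-t}.
$$
In the last sum, the range $\|y\|\le n'$ gives at most $Cn^D\ln m$ and the rest at most $Cn^D$. Thus $\chi_{n'}^{t\mu}\le Cn^Db^{-t}$. On the other hand $\beta(n')\le bm^\sigma$, so
$$
\frac{a\,n'^D}{M(\beta(n'))}\ge\frac{c\,n^Dm^{D-\sigma}}{b\ln^2b}\ge c\,n^Db^{-t}\sqrt{\ln b}.
$$
This proves the claim for large $b$.

The dense step also improves the bound on $\md$. By (\ref{WG}), $J_{n'}\sum_yG_{n'}^\mu(y)\le Cm^{\sigma-D}\le Cb^{-1/3}$. Together with (\ref{hdense}), this shows that (\ref{extract}) holds on scale $n'$ with $T=\ln b/(4\mu)$. Therefore
\begin{equation}\label{bonus}
\md\ge\frac{\ln b}{16\mu}\qquad\text{if }L\ge100n'.
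\end{equation}

The other two steps share a criterion. Suppose that $H(n,\mu)$ holds and that $\beta\le b_*$ on $[n,n']$. Take $U=e$, so that $\chi_n^\mu\hat J\le1/4$ and $V=e^\Phi$ with
$$
\Phi(\pi)=k+\sum_i\|y_i\|/10n .
$$
Consider self-avoiding paths with spans at most $n'$, and let $Q'$ be the new cell containing the origin. Given $r$, $\delta$ and $T$, assume the following.

(i) With probability at least $1-\delta$, all paths from $Q'$ to the outside of $3Q'$ have $\Phi\ge T$.

(ii) For each $y$ with $\|y\|\ge rn'$, with probability at least $1-\delta$, all paths from $0$ to $y$ have $\Phi\ge T$.

(iii) $rm\ge1$ and $C(1+b_*)m^De^{-T/2}\le\delta$.

\noindent If $r$ and $\delta$ are small enough, depending only on $D$ and $b_*$, then $H(n',\mu')$ holds with
\begin{equation}\label{crit}
\mu'=2\mu\ln(1/\delta)/T .
\end{equation}
Indeed, by (\ref{chain2}), (iii) and Markov's inequality, the probability that some path from $Q'$ has $\Phi-\mu|\pi|\ge T/2$ is at most $\delta$. Outside events of total probability $2\delta$, the paths in (i), or those in (ii), thus have $e^{-\mu'|\pi|}\le\delta$. Hence $h_{n'}^{\mu'}\le3\delta$, and $G_{n'}^{\mu'}(y)\le3\delta$ for $\|y\|\ge rn'$. Using this inside $3Q'$ and (\ref{decay}) outside, we get $\chi_{n'}^{\mu'}\le C(r^D+\delta)n'^D$, as required.

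The {\it intermediate step} applies when $b$ lies in a fixed interval $[b_1,b_2]\subset(0,\infty)$. Take $b_*=2b_2$ and a tolerance $\zeta>0$. By (B3) there is a finite set of values such that every $b\in[b_1,b_2]$ lies between two of them, $b^-<b<b^+$, with $\theta(b^-)-\theta(b^+)\le\zeta$. We can keep $b^+/b$ and $b/b^-$ below $2$ and bounded away from $1$.

Fix a large $m$, and then take $\sigma$ small and $n$ large. Then $\beta$ stays in $[b^-,b^+]$ during the step. By convergence of Riemann sums, the coarse edges of span $2,\dots,m+1$ have probabilities between those of the reference models with $b^-$ and $b^+$. Equation (\ref{sub}) and (B1) give $\Lambda(mn)\le C'm^{\theta(b^-)}\Lambda(n)$, with $C'$ independent of $m$.

Conversely, replace each segment of a path by a shortest sequence of touching blocks. This gives a coarse walk with at most $\sum_i(\|y_i\|/n+1)+k\le10\Phi+1$ steps. Each step has span at most $m+1$, so none leads directly from $Q'$ to the outside of $3Q'$. By (B2) and (B1), conditions (i) and (ii) hold with $T=c'm^{\theta(b^+)}$, where $c'$ is independent of $m$. Condition (iii) holds for large $m$. Taking $m$ large enough to absorb the constants, we obtain
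\begin{equation}\label{inter}
\begin{split}
\ln\frac{\Lambda(n')}{\Lambda(n)}&\le\int_n^{n'}[\theta(\beta(l))+2\zeta]\frac{dl}l,\\
\ln\frac{\mu}{\mu'}&\ge\int_n^{n'}[\theta(\beta(l))-2\zeta]\frac{dl}l .
\end{split}
\end{equation}

In the {\it sparse step} the upper bound is just $\Lambda(2n)\le2\Lambda(n)$. For the lower bound put $\nu=1/(D+1)$. We claim that there are $s_0$ and $m_0$, depending only on $D$, with the following property. If $m\ge m_0$, $\beta\le1$ on $[n,n']$ and
$$
S=\int_n^{n'}\beta(l)^\nu\,\frac{dl}l\le s_0,
$$
then
\begin{equation}\label{sparse}
H(n,\mu)\ \Longrightarrow\ H(n',C\mu/m).
\end{equation}
The argument is a counting bound of the type used for greedy lattice animals \cite{cggk}. Take $r$ and $\delta$ for $b_*=1$, and put $R=rn'$. Replace the segments and long links of a path by straight lines. For the paths in (i) and (ii), the resulting polygon starts in $Q'$ and has $\|\cdot\|$-length at least $R$. We examine its initial portion of length $R$.

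Sort the long links into classes of span $(l_j,2l_j]$, where $l_j=2^jn<n'$. Put $\beta_j=\beta(l_j)$ and $k_j=\lceil\beta_j^\nu R/l_j\rceil$. By (\ref{slow}), $\sum_j\beta_j^\nu\le CS$. Suppose that $k=k_j$ links of class $j$ start in the initial portion, at sites $x_1,\dots,x_k$. Then $x_1$ is within $R$ of $Q'$ and $\sum_i\|x_{i+1}-x_i\|\le R$. The expected number of such sequences of distinct links is at most
$$
(12n')^D\,(C\beta_jl_j^{-D})^k\,e^k\Bigl[\sum_xe^{-k\|x\|/R}\Bigr]^{k-1}.
$$
Since $R/k\le l_j\beta_j^{-\nu}$, the bracket is at most $C(l_j\beta_j^{-\nu})^D$, and $n'\le kl_j\beta_j^{-\nu}/r$. As $1-\nu D=\nu$, the expected number is at most $(12k/r)^D(C\beta_j^\nu)^k$. For small $s_0$ this is $O(\beta_j^\nu)$, uniformly in $k\ge1$.

Outside an event of probability $CS\le\delta$, every class therefore has fewer than $\beta_j^\nu R/l_j$ links starting in the initial portion. Together they cover a length of at most $2R\sum_j\beta_j^\nu\le R/2$. The remainder belongs to segments, so $\Phi\ge R/20n$. Conditions (i)--(iii) hold with $T=rm/20$, and (\ref{crit}) gives (\ref{sparse}).

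Before combining the steps we need the behavior of $\theta$ at both ends, which follows by applying them to a constant $\beta(l)=b$. Iterating (\ref{inter}) with arbitrarily small $\zeta$ shows that $\ln\md/\ln L\to\theta(b)$. We compare this limit with the result of iterating sparse steps with $\ln m\simeq s_0b^{-\nu}$, or dense steps with $\sigma=0$ and $t=1/2$. This gives
\begin{align}
1-\theta(b)&=O(b^\nu) &&(b\to0),\label{th0}\\
\theta(b)&=\frac{\theta_\infty}{\ln b}+O\Bigl(\frac{\ln\ln b}{\ln^2b}\Bigr) &&(b\to\infty).\label{thinf}
\end{align}
The order $1/\ln b$ was found in Ref.~\cite{b1}, and $\theta=1-b+o(b)$ for $D=1$ in Ref.~\cite{b2}.

Let us now add up the steps. We measure errors with
$$
w(b)=\min\{b^{\nu/2},\,[\ln(e+b)]^{-3/2}\},
$$
which satisfies $w\le C\theta$ and $\int_0^\infty w(b)\,db/b<\infty$. We abbreviate $\int\theta(\beta(l))\,dl/l$ by $\int\theta$, and likewise for $w$. Given $\eta$, we choose $b_1$ small and $b_2$ large, then the constants of the intermediate step, then the bound on $\sigma$, and finally $n_0$. Starting from $n_0$, we make a sparse step if $\beta(n)<b_1$, a dense step if $\beta(n)>b_2$, and an intermediate step otherwise. The upper and lower bounds use separate sequences of scales. In each step we compare the gain in $\ln\Lambda$, or in $\ln(1/\mu)$, with $\int\theta$ over the step.

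In an intermediate step the error is at most $\eta\int w$ by (\ref{inter}), if $2\zeta\le\eta\min_{[b_1/2,2b_2]}w$. In a sparse upper step it is at most $C\int\beta^\nu\le\eta\int w$ by (\ref{th0}).

In a sparse lower step we take the largest $m$ with $S\le s_0$. For small $\sigma$, $\beta$ stays below $2b_1$, since rising from $b_1$ to $2b_1$ would add at least $b_1^\nu\ln2/\sigma$ to $S$. For small $b_1$ it follows that $m\ge m_0$ and $S\ge s_0/2$. Then $\int w\ge(2b_1)^{-\nu/2}s_0/2$. So $\eta\int w$ exceeds the constant lost in (\ref{sparse}), while $\int\theta\le\ln m$.

In a dense step put $v=\ln b$. Equations (\ref{mup}), (\ref{mlow}) and (\ref{thinf}) give
$$
\int\theta=\ln2+O(\sigma+\ln v/v),\qquad\int w\ge c\,v^{-1/2}.
$$
The gains $\ln(2+2/b)$ and $\ln(1/t)$ are both $\ln2+O(\sigma+1/b)$. For large $b_2$ the error is thus at most $\eta\int w+C\sigma\int\theta$.

We end the upper sequence by a shortened step with $m=\lfloor L/n\rfloor$, which multiplies $\Lambda$ by a bounded factor. We stop the lower sequence before it exceeds $L/100$. A sparse step that would overshoot is shortened, or omitted if this makes $m<m_0$. In both sequences the ends cost only a constant, as does the start at $n_0$. We conclude that
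\begin{equation}\label{general}
\Bigl|\ln\md-\int_1^L\theta\Bigr|\le\eta\int_1^Lw+C\sigma\int_1^L\theta+C'
\end{equation}
for all $\sigma\le\sigma_0(D,\eta)$, with $C'$ depending on $D$, $\eta$ and $B$.

The term $C\sigma\int\theta$ comes from dense steps only, and for the power law it can be removed. If $\epsilon<0$, we choose $b_2>B$ and no dense step occurs. If $\epsilon>0$, both dense steps have $\ln m=v/(2D-\epsilon)+O(\ln v)$. The new value $v'=v+\epsilon\ln m$ then satisfies
$$
\ln(v'/v)=\ln(2t)+O(\epsilon\ln v/v).
$$
Since $\Delta=\ln2/\ln(2t)=O(1/\epsilon)$, Eqs.~(\ref{F}) and (\ref{thinf}) give
\begin{align*}
F(n')-F(n)&=\Delta\ln(v'/v)+O(\ln v/v)\\
&=\ln2+O(\ln v/v).
\end{align*}
This matches the gain in (\ref{denseup}). For the lower bound we follow $X=\ln[e+\beta(n)]/\mu$ instead of $1/\mu$. In a dense step $\ln X$ gains $\ln(v'/v)-\ln t+O(1/b)$, which is again $\ln2+O(\ln v/v)$.

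At the last scale, $\md\ge c'X$. This follows from (\ref{bonus}) if the last step was dense, and otherwise from $\md\ge1/(4\mu)$, since $\beta$ is then bounded. As $\beta$ is monotone, $\ln\ln(e+\beta)$ changes by a bounded total amount during the sparse and intermediate steps. Hence, for either sign of $\epsilon$,
$$
|\ln\md-F(L)|\le\eta\int_1^Lw+C'.
$$
The substitution $dl/l=d\beta/(\epsilon\beta)$ shows that $\int_1^Lw\le C\min\{\ln L,1/|\epsilon|\}$. Since $\eta$ is arbitrary, Eq.~(\ref{main}) is proved.

We turn to its consequences, keeping $\beta_0$ fixed. The transition takes place in a window of width $1/\ln L$. If $L\to\infty$ with $\epsilon\ln L\to\tau\ne0$, then
\begin{equation}\label{window}
\frac{\ln\md}{\ln L}\to\frac1\tau\int_0^\tau\theta(\beta_0e^{x})\,dx .
\end{equation}
This exponent decreases continuously from $1$ at $\tau=-\infty$, through $\theta(\beta_0)$ at $\tau=0$, to $0$ at $\tau=+\infty$.

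Outside the window the amplitudes are governed by
\begin{align*}
I(b)&=\int_0^b[1-\theta(b')]\,\frac{db'}{b'},\\
K(b)&=\lim_{\bar b\to\infty}\Bigl[\int_b^{\bar b}\theta(b')\frac{db'}{b'}-\theta_\infty\ln\ln\bar b\Bigr].
\end{align*}
Both are finite by (\ref{th0}) and (\ref{thinf}), and $I>0$ by (B3). Let $\epsilon\to0$ with $|\epsilon|\ln L\to\infty$, which includes taking $L\to\infty$ first. On the LW side, Eq.~(\ref{main}) gives
\begin{equation}\label{LW}
\md=L\,\exp\Bigl[-\frac{I(\beta_0)+o(1)}{\alpha-\alpha_c}\Bigr].
\end{equation}
The ratio $\md/L$ thus vanishes faster than any power of $\alpha-\alpha_c$, and in this sense the transition is of infinite order. For $D\ge2$ the wiring cost per site is finite and smooth near $\alpha_c$, so this reduction of distances comes at almost no extra cost. On the SW side,
\begin{equation}\label{SW}
\md=(\epsilon\ln L)^\Delta\exp\Bigl[\frac{K(\beta_0)+o(1)}{\alpha_c-\alpha}\Bigr].
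\end{equation}
This determines the singularity of the amplitude of Refs.~\cite{bl,bk} at every link density. For large $\beta_0$ one has $K\simeq-\theta_\infty\ln\ln\beta_0$, in agreement with the factor $(\epsilon/\ln\beta_0)^\Delta$ found in Ref.~\cite{bk}.

Equation (\ref{main}) also tests the scaling form (\ref{ansatz}). For $\epsilon>0$ put $L^*=\beta_0^{-1/\epsilon}$ and $x=L/L^*$. Then
\begin{align*}
\md&=e^{[I(\beta_0)+o(1)]/\epsilon}\,L^*\mathcal F_\alpha(x),\\
\mathcal F_\alpha(x)&=x\,e^{-I(x^\epsilon)/\epsilon}\,[\ln(e+x^\epsilon)]^{c_\epsilon},
\end{align*}
uniformly in $L$ as $\epsilon\to0$. The variable $L/L^*$ of Ref.~\cite{pdlr} is therefore the right one. However, since $I$ is strictly increasing, the curves for two different densities fail to collapse by a factor that is exponentially large in $1/\epsilon$.

Finally, our argument is not restricted to power laws. Let $\beta$ be any positive differentiable function with $d\ln\beta/d\ln l\to0$ as $l\to\infty$. Making $\beta$ constant below some length changes all distances by at most a bounded factor, because a link of bounded length can be replaced by a bounded lattice path. Hence (\ref{general}) applies with arbitrarily small $\sigma$ and $\eta$. The integral of $\theta$ diverges by (\ref{thinf}), and $w\le C\theta$, so
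\begin{equation}\label{marginal}
\ln\md=[1+o(1)]\int_1^L\theta\bigl(\beta(l)\bigr)\frac{dl}l .
\end{equation}
For example, $q(l)\sim l^{-D-1}(\ln l)^\kappa$ with $\kappa>0$ gives $\ln\md\simeq\theta_\infty\ln L/(\kappa\ln\ln L)$. Likewise, $q(l)\sim l^{-D-1}\exp[(\ln l)^\kappa]$ with $0<\kappa<1$ gives $\ln\md\simeq\theta_\infty(\ln L)^{1-\kappa}/(1-\kappa)$. These networks lie strictly between polynomial and polylogarithmic growth.

In summary, near the threshold $\alpha_c=D+1$ the mean distance is determined, at all system sizes, by the exponent $\theta$ of the critical model. We have obtained the crossover function, the essential singularities on both sides, the correction to the scaling form (\ref{ansatz}), and the growth laws for marginal length distributions. Our estimates are sharp to leading order in $\ln\md$ and in the logarithms of the amplitudes. They do not resolve the bounded oscillations of Ref.~\cite{bk}, and the function $\theta$ itself is still not known in closed form.

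\end{document}
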